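\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\muu}{\boldsymbol{\mu}}
\newcommand{\aalpha}{\boldsymbol{\alpha}}
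\DeclareMathOperator{\Pic}{\underline{Pic}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Pinf}{(\Pic^0_S)_{\mathrm{inf}}}

\title{The Picard scheme of a surface with wild fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon S\to Y$ be a fibration of a smooth projective surface in characteristic $p$. We determine the infinitesimal group scheme $\Pic^0_S/(\Pic^0_S)_{\mathrm{red}}$ from the Jacobian of $f$ and from Brauer classes attached to the multiple fibers, with no assumption on the genus or on the reduction. For every elliptic surface, isotrivial or not, the answer is an explicit Dieudonn\'e module. The contribution of a wild fiber depends on two integers if its multiplicity is not divisible by $p^2$, and has continuous moduli in general. We find all the group schemes which occur for a given Jacobian elliptic fibration with a singular fiber. Finally, we give a closed formula for the generalized Igusa surfaces of Fong, Maccan and Modin.
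\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about the infinitesimal group scheme
\[
\Pinf=\Pic^0_S/(\Pic^0_S)_{\mathrm{red}}
\]
of a smooth projective surface $S$ which is fibered over a curve. The base field $k$ is algebraically closed of characteristic $p>0$.

\medskip

The first surface for which this group is nontrivial was found by Igusa \cite{Igu}. Fong, Maccan and Modin \cite{FMM} study it as a member of the family of isotrivial elliptic surfaces
\[
f\colon S=E\times^GX\longrightarrow Y=X/G,
\]
where $G$ is a finite subgroup scheme of an elliptic curve $E$, acting faithfully on a projective $G$-normal curve $X$. Their main theorem computes $\dim\Lie\Pinf$, and shows that $\Pic_S$ is singular exactly when the torsion subsheaf $\cT\subset R^1f_*\O_S$ has length at least two. In that case $S$ is called a \emph{generalized Igusa surface}. They determine the group scheme $\Pinf$ itself in Kodaira dimension zero, and leave open its description in Kodaira dimension one.

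\medskip

For other fibrations, it is classical that the \emph{wild fibers}, namely those over the support of $\cT$, produce singular Picard schemes; see \cite{BM,KU,Lie}. The local theory goes back to Raynaud \cite{Ray}. Liu, Lorenzini and Raynaud \cite{LLR} compare $R^1f_*\O_S$ with the Lie algebra of the N\'eron model. In the elliptic case, Bertapelle and Tong \cite{BT}, following unpublished work of Raynaud, compute the length of $\cT$ and relate the Picard functor to Shafarevich duality. Zimmermann \cite{Zim} describes $\cT$ by group cohomology for several reduction types. These results concern Lie algebras or perfect groups, and neither of these determines an infinitesimal group scheme. Our aim is to compute the group scheme, for arbitrary fibrations.

\subsection{Wild fibers via Brauer classes}\label{sub:B}

A \emph{fibration} is a morphism $f\colon S\to Y$ from a smooth projective surface onto a smooth projective curve, with $f_*\O_S=\O_Y$. Let $J\to Y$ be the N\'eron model of the Jacobian of the generic fiber. Given a closed point $y$, write $\widehat\O_{Y,y}=k[[t]]$, let $\cS_y$ be the restriction of $S$ to this ring, and let $\CC_y\subset J(k[[t,T]])$ be the Cartier module of typical curves. After inverting $t$, such a curve is a point of the Picard scheme of the generic fiber. The obstruction to representing it by a line bundle is a homomorphism
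\[
\ob_y\colon\CC_y\longrightarrow\Br\big(k[[t,T]][1/t]\big).
\]

Its values have a normal form. Let $W=W(k)$, with Frobenius $\sigma$. For a positive $\alpha\in\Z[1/p]$, let $p^{d(\alpha)}$ be its denominator. We denote by $\B$ the $W$-module of formal series
\[
\beta=\sum_{\alpha>0}b_\alpha e_\alpha,\qquad b_\alpha\in W[1/p]\,\big/\,p^{-d(\alpha)}W,
\]
which are killed by a power of $p$, and whose exponents $\alpha$ have bounded numerators. The largest exponent is the \emph{pole order} $|\beta|$, and $|0|=0$. Three operators act term by term:
\begin{equation}\tag{$\star$}\label{eq:operators}
F(be_\alpha)=p\,\sigma(b)e_{p\alpha},\qquad V(be_\alpha)=\sigma^{-1}(b)e_{\alpha/p},\qquad t(be_\alpha)=be_{\alpha-1},
\end{equation}
where $e_\alpha=0$ for $\alpha\le0$. Proposition \ref{prop:brauer} identifies $\B$ with a subgroup of the above Brauer group.

\subsection{The main results}

We write $M(Q)$ for the covariant Dieudonn\'e module of the union of the Frobenius kernels of a commutative group scheme $Q$. We write $M_J$ for the corresponding module of the group of sections of $J\to Y$; it depends only on the Jacobian (see Section \ref{sec:prelim}).

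\begin{theoremA}\label{thm:A}
Let $f\colon S\to Y$ be a fibration. For every $y$, the image $N_y$ of $\ob_y$ lies in $\B$ and is the Dieudonn\'e module of an infinitesimal group scheme $P_y$. Moreover, the following hold:
\begin{enumerate}
\item The kernel of $\ob_y$ is $H^1(\cS_y,W\O)$, and $\dim\Lie P_y$ is the length of $\cT_y$. In particular, the fiber over $y$ is wild if and only if $\ob_y\neq0$.
\item The module $M(\Pinf)$ is the quotient of $M(\Pic_S)/M(\Pic_Y)$ by its largest $V$-divisible submodule, and there is an extension
\[
0\to\bigoplus_yN_y\to M(\Pic_S)/M(\Pic_Y)\to M_J\to0 .
\]
It is obtained from the sum, over the wild fibers, of the extensions
\[
0\to\CC_y\to\CC_y[V^{-1}]\to\CC_y[V^{-1}]/\CC_y\to0,
\]
by pulling back to $M_J$ and pushing out along the maps $\ob_y$.
\item If $H^0(Y,\Lie J)=0$, for instance if $f$ is elliptic and $J$ has bad reduction somewhere, then
\[
\Pinf\cong\prod_yP_y .
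\]
\item If $J=J_0\times Y$ for an abelian variety $J_0$ with Cartier module $\CC_0$, then $M(\Pinf)$ is the cokernel of $(\ob_y)_y\colon\CC_0\to\bigoplus_yN_y$.
\end{enumerate}
\end{theoremA}

The coefficients of $\ob_y$ can be read from the local Tate pairing (Proposition \ref{prop:reciprocity}), so the infinitesimal group $P_y$ is determined by \'etale data. The module $M_J$ is known for every elliptic fibration (Remark \ref{rem:MJ}). For quasi-elliptic fibrations and in higher genus, we compute $M_J$ only in cases (3) and (4).

\medskip

In genus one, a single series describes each fiber. For $\beta\in\B$, put
\[
N(\beta)=\sum_{i,j\ge0}W\cdot V^it^j\beta\subset\B .
\]
Given integers $0\le v\le u$ with $v=0$ or $p\nmid v$, let $P(u,v)$ be the group scheme whose Dieudonn\'e module has a $k$-basis $x_1,\dots,x_u$ with
\[
Fx_i=x_{v-p(u-i)},\qquad Vx_i=x_{i/p},
\]
where $x_a=0$ unless $a$ is a positive integer. For example, $P(1,1)=\muu_p$ and
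\[
P(u,0)=\prod_{i\le u,\ p\nmid i}\aalpha_{p^{1+\lfloor\log_p(u/i)\rfloor}} .
\]

\begin{theoremA}\label{thm:B}
Assume that $f$ is elliptic or quasi-elliptic. Let $\gamma_y\in\CC_y$ lift a generator of $\Lie J$, and let $\beta_y=\ob_y(\gamma_y)$. Then $N_y=N(\beta_y)$, and the following hold:
\begin{enumerate}
\item The order of $P_y$ is $p^{\ell}$, where $\ell=\sum_{r\ge0}|p^r\beta_y|$.
\item If $p\beta_y=0$, for instance if $p^2$ does not divide the multiplicity of the fiber, then $P_y\cong P(|\beta_y|,|F\beta_y|)$.
\item If $f$ is quasi-elliptic, then $P_y\cong P(|\beta_y|,0)$.
\end{enumerate}
\end{theoremA}

Next, we determine which series occur. The formal group of $J$ at $y$ has a structure equation $F\gamma_y=\sum_{i,j}V^i[a_{ij}t^j]\gamma_y$, with $a_{ij}\in k$. Let
\[
\B_y(J)=\Big\{\beta\in\B\ \Big|\ F\beta=\sum_{i,j}V^i[a_{ij}]t^j\beta\Big\}.
\]

\begin{theoremA}\label{thm:C}
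Let $J\to Y$ be the N\'eron model of an elliptic curve over $k(Y)$ which has bad reduction somewhere. An infinitesimal group scheme is isomorphic to $\Pinf$, for some elliptic surface $S\to Y$ with Jacobian $J$, if and only if its Dieudonn\'e module is isomorphic to
\[
\bigoplus_yN(\beta_y)\qquad\text{for some }(\beta_y)\in\bigoplus_y\B_y(J).
\]
For every $p$, there is a $J$ for which infinitely many non-isomorphic group schemes of order $p^{p^2+1}$ occur.
\end{theoremA}

In the last assertion the group schemes depend on a parameter in $k$, while all the pole orders in Theorem \ref{thm:B} stay fixed. So the assumption $p\beta_y=0$ is needed for a classification by these integers.

\medskip

Finally, we return to $S=E\times^GX$. Let $h=1$ if $E$ is ordinary and $h=2$ if $E$ is supersingular, and let $G_r$ be the kernel of $F-V^{h-1}$ on the group $W_r$ of Witt vectors of length $r$. We fix an isomorphism of $\varinjlim_VG_r$ with the unipotent part of $E[p^\infty]$. Then $G=G^{lin}\times G_n$ for some $n$, with $G^{lin}$ diagonalizable, and the cover $X/G^{lin}\to Y$ is generically given by an equation
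\[
(F-V^{h-1})x=w,\qquad w\in W_n(k(Y)).
\]
At a point $y$, modulo $W_n(k[[t]])$ and the image of $F-V^{h-1}$, we can write $w$ as a finite sum
\[
w\equiv\sum_{r=1}^n\ \sum_{i>0,\ p\nmid i}V^{n-r}[c_{ri}t^{-i}],\qquad c_{ri}\in k.
\]

\begin{theoremA}\label{thm:D}
For $S=E\times^GX$, set
\[
\beta_y=\sum_{r,i}\ \sum_{s\ge0}\frac{i}{p^{s+1}}\,[c_{ri}]^{p^{r-1-hs}}\,e_{ip^{r-1-hs}} .
\]
Then $M(\Pinf)$ is the quotient of $\bigoplus_yN(\beta_y)$ by the $W[V]$-submodule generated by the element $(\beta_y)_y$.
\end{theoremA}

This gives the uniform description left open in \cite{FMM}. The cases $G=\Z/p\Z$ and $G=\aalpha_p$ are spelled out in Corollary \ref{cor:order_p}.

\subsection{Structure of the article}

Section \ref{sec:prelim} recalls Cartier modules and Brauer symbols, and fixes the notation. In Section \ref{sec:general}, we establish the normal form for typical Brauer classes and prove Theorem \ref{thm:A}. Section \ref{sec:genus_one} treats fibrations of genus one and contains the proofs of Theorems \ref{thm:B} and \ref{thm:C}. Theorem \ref{thm:D} is proved in Section \ref{sec:igusa}.

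\section{Preliminaries}\label{sec:prelim}

\subsection{Typical curves}\label{sub:curves}

We refer to \cite{Zin} for Cartier theory. Let $J$ be a smooth commutative group scheme over a $k$-algebra $R$. A \emph{curve} is an element $c$ of $\ker(J(R[[T]])\to J(R))$. It is \emph{typical} if
\[
\sum_{\zeta^\ell=1}c(\zeta T)=0\qquad\text{for every prime }\ell\ne p.
\]
We use the same word for line bundles, for Brauer classes, and for points over $R[T]/(T^{p^n})$. On curves and truncated curves, the product of the idempotents $c\mapsto c-\ell^{-1}\sum c(\zeta T)$ is a functorial projector onto the typical part.

The group $\CC$ of typical curves carries the operators $Vc=c(T^p)$ and $[a]c=c(aT)$ for $a\in R$, as well as the trace $F$ along $T\mapsto T^p$. They satisfy
\[
FV=VF=p,\qquad F[a]=[a^p]F,\qquad [a]V=V[a^p],
\]
and the operators $\sum p^i[a_i]$ with $a_i\in k$ make $\CC$ a $W$-module. The map $V$ is injective, $\CC/V^n\CC$ is the typical part of $\ker(J(R[T]/(T^{p^n}))\to J(R))$, and $\CC/V\CC=\Lie J$. If $\gamma_1,\dots,\gamma_g$ lift a basis of $\Lie J$, then every element of $\CC$ is uniquely a sum $\sum V^i[a_{is}]\gamma_s$ with $a_{is}\in R$. For $J=\Gm$, the Artin--Hasse exponential identifies $\CC$ with $W(R)$.

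When $R=k[[t]]$, let $\CC^{(\nu)}$ be the sum of $V^\nu\CC$ and of the group of typical curves which vanish modulo $t^\nu$. Subtracting one term at a time in $\CC/\CC^{(\nu)}$, in the lexicographic order of $(i,j)$, we obtain a unique expansion
\begin{equation}\label{eq:expansion}
c=\sum_{i,j,s}V^i[a_{ijs}t^j]\gamma_s,\qquad a_{ijs}\in k,
\end{equation}
which converges for the filtration by the $\CC^{(\nu)}$. The structure equation of the introduction is this expansion of $F\gamma_y$.

\subsection{Dieudonn\'e modules}\label{sub:dieudonne}

Let $Q$ be a commutative group scheme, locally of finite type over $k$. Let $M_n(Q)$ be the typical part of $\ker(Q(k[T]/(T^{p^n}))\to Q(k))$, with $W$ acting through $\sigma^{-n}$, and put
\[
M(Q)=\varinjlim_VM_n(Q).
\]
If $Q$ is infinitesimal, Cartier duality gives $M_n(Q)=\operatorname{Hom}(Q^\vee,W_n)$. Hence $M$ is an exact equivalence from infinitesimal commutative group schemes to $W[F,V]$-modules of finite length on which $V$ is nilpotent \cite[Chapter V]{DG}. The order of $Q$ is $p^{\operatorname{length}M(Q)}$, and $\dim\Lie Q=\dim\ker V$.

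In general, $M(Q)$ is the union of the modules of the Frobenius kernels of $Q$. If $Q$ is smooth with Cartier module $\CC$, then $M(Q)=\CC[V^{-1}]/\CC$ is $V$-divisible. A sufficiently high Frobenius kernel of $Q$ maps onto $Q/Q_{\mathrm{red}}$. Therefore $M(Q/Q_{\mathrm{red}})$ is the quotient of $M(Q)$ by its largest $V$-divisible submodule, which is $M(Q_{\mathrm{red}})$.

For a projective variety $Z$, the Artin--Hasse exponential gives $M_n(\Pic_Z)=H^1(Z,W_n\O_Z)$; see also \cite[\S4]{Oda}.

\subsection{Brauer symbols}\label{sub:symbols}

Let $A$ be a regular $k$-algebra, $w\in W(A)$ and $a\in A^\times$. We denote by $[p^{-n}w,a)\in\Br(A)$ the cup product of the Artin--Schreier--Witt class of $w$ in $H^1(A,\Z/p^n\Z)$ with the Kummer class of $a$. This is a biadditive pairing on $(W(A)[1/p]/W(A))\times A^\times$, and $[Fw,a)=[w,a)$. Since $\Br(\mathbb{G}_{m,k})=0$ by Tsen's theorem, we also have
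\begin{equation}\label{eq:steinberg}
\big[b[a],a\big)=0\qquad\text{for all }b\in W[1/p].
\end{equation}
If $A$ has a finite $p$-basis and $\mathrm{Pic}(A)=0$, the logarithmic Cartier sequence gives a functorial isomorphism
\begin{equation}\label{eq:kato}
\operatorname{coker}\big(C^{-1}-1\colon\Omega^1_A\to\Omega^1_A/dA\big)\cong\Br(A)[p],
\end{equation}
which sends $x\,da/a$ to $[p^{-1}[x],a)$; see \cite[Chapter 0, \S2]{Ill} and \cite{Kat}.

\subsection{Setup}\label{sub:setup}

Let $f\colon S\to Y$ be a fibration. As $k$ is perfect, the generic fiber is geometrically integral. The N\'eron model $J$ of its Jacobian exists, and there is a morphism $q\colon\Pic^0_{S/Y}\to J$ which is the identity on the generic fiber; see \cite[Theorem 9.5/4]{BLR} and \cite[Theorem 3.7]{LLR}. Let $\CC_{Y,n}$ be the typical part of the sheaf $\ker(J(\O_Y[T]/(T^{p^n}))\to J(\O_Y))$, and put
\[
M_J=\varinjlim_VH^0(Y,\CC_{Y,n}),
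\]
with $W$ acting as in \S\ref{sub:dieudonne}.

In the local statements we drop the index $y$ and write
\[
R=k[[t]],\qquad K=k((t)),\qquad A=R[[T]][1/t].
\]
The ring $A$ is a principal ideal domain. The scheme $\cS$ can be any regular projective flat curve over $R$ with geometrically integral generic fiber. The \emph{multiplicity} $m$ is the greatest common divisor of the multiplicities of the components of its special fiber. We put $H=H^1(\cS,W\O)=\varprojlim H^1(\cS,W_n\O)$. Since $H^0(\cS,W_n\O)=W_n(R)$ and $H^2(\cS,\O)=0$, the map $V$ is injective on $H$ and $H/V^nH=H^1(\cS,W_n\O)$.

\section{Picard schemes of fibered surfaces}\label{sec:general}

\subsection{Typical Brauer classes}

We start with some properties of the operators \eqref{eq:operators}.

\begin{lemma}\label{lem:B}
The following hold in $\B$:
\begin{enumerate}
\item $FV=VF=p$, $Ft=t^pF$ and $tV=Vt^p$. The maps $V$ and $p$ are surjective.
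\item For every $\beta$, we have $V^it^j\beta=0$ when $i+j$ is large.
\item The kernel of $F$ has the $k$-basis $p^{-1}e_1,p^{-1}e_2,\dots$
\item If $p\beta=0$, then $V$ kills every term of $\beta$ whose exponent is not in $p\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d(\alpha/p)=d(\alpha)+1$ if $\alpha\notin p\Z$, and $d(\alpha/p)=d(\alpha)=0$ otherwise. Together with \eqref{eq:operators}, this gives (1), (3) and (4). For (2), suppose that $p^n\beta=0$ and $|\beta|<p^r$. Then $V^r\beta$ has no integral exponent, and $V$ divides by $p$ the order of a nonzero term with non-integral exponent. Thus $V^{r+n}\beta=0$. The same applies to $t^j\beta$, which moreover vanishes for $j\ge p^r$.
\end{proof}

Writing each non-integral exponent in lowest terms as $\alpha=i/p^d$, we define
\begin{equation}\label{eq:phi}
\phi\Big(\sum b_\alpha e_\alpha\Big)=\Big[\sum_{\alpha\in\Z}b_\alpha[Tt^{-\alpha}],\,t\Big)+\Big[\sum_{\alpha\notin\Z}\alpha^{-1}\sigma^d(b_\alpha)[T^{p^d}t^{-i}],\,T\Big).
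\end{equation}
The first sum is finite. In the second one, only finitely many $i$ occur, and the coefficients have bounded denominators and are well defined modulo $W$. So it converges $T$-adically.

A priori, the second symbol lies in $\Br(A[1/T])$. Its Witt vector has components in $TA$, so the corresponding cyclic cover splits over the henselization of $A$ at $(T)$. By excision, the symbol belongs to the subgroup $\Br(A)$.

Applying \eqref{eq:steinberg} to $a=T^{p^d}t^{-i}$ and using $[Fw,t)=[w,t)$, we get a single formula for all the terms:
\begin{equation}\label{eq:term}
\phi(be_\alpha)=\big[\sigma^r(b)[T^{p^r}t^{-p^r\alpha}],\,t\big)\qquad\text{for every }r\ge d(\alpha).
\end{equation}

\begin{proposition}\label{prop:brauer}
The map $\phi$ is an isomorphism from $\B$ onto the group of typical classes in $\Br(A)[p^\infty]$. The substitutions $T\mapsto T^p$, $T\mapsto aT$ for $a\in k^\times$, and $T\mapsto tT$ correspond to $V$, $[a]$ and $t$. Corestriction along $T\mapsto T^p$ corresponds to $F$.
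\end{proposition}

\begin{proof}
For a finite sum of terms with $\alpha\geq1$, the assertion on substitutions follows from \eqref{eq:term}. Here we use that a Witt vector over the strictly henselian ring $R[[T]]$ has trivial Artin--Schreier--Witt class, which accounts for $t(be_1)=0$. The terms with $\alpha<1$ all lie in the second sum of \eqref{eq:phi}. For them, the first two substitutions are read from that formula, since $a$ is a $p^n$-th power for every $n$. The third one turns their sum into an element of $W(R[[T]])[1/p]$, so it kills their symbol. As $\sum_{\zeta^\ell=1}[\zeta]=0$ in $W$, the classes $\phi(\beta)$ are typical.

Corestriction after restriction is multiplication by $p$. Hence corestriction sends $\phi(V\beta)$ to $\phi(FV\beta)$. Since $V$ is surjective, this proves the last assertion.

As $\B$ is a divisible $p$-primary group, it remains to show that $\phi$ is bijective on $p$-torsion. We use \eqref{eq:kato}. A form in $\Omega^1_A$ is a series
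\[
\sum_{i,j}t^{-i}T^j\Big(a_{ij}\frac{dt}{t}+a'_{ij}\frac{dT}{T}\Big),
\]
where $j\ge0$, $i$ is bounded above, and $a'_{i0}=0$. Call $(i,j)$ the degree of a term. The map $d$ preserves degrees, while $C^{-1}$ multiplies them by $p$ and raises the coefficients to the power $p$.

On the part $i\le0$, the map $C^{-1}-1$ is surjective, because $x\mapsto x^p-x$ is surjective on $R[[T]]$ and on $TR[[T]]$. In the part $i>0$, every form is congruent, modulo the image of $C^{-1}-1$, to a unique form with no degree in $p\Z^2$. The exact forms have no degree in $p\Z^2$ either; they are the series whose terms are scalar multiples of the $d(t^{-i}T^j)$. Therefore, an element of $\Br(A)[p]$ is uniquely a series, with $i$ bounded, in the forms
\[
t^{-i}T^j\frac{dt}{t}\quad(p\nmid j),\qquad t^{-i}T^j\frac{dT}{T}\quad(p\mid j,\ p\nmid i),
\]
where $i,j>0$. Such a series is typical if and only if every $j$ that occurs is a power of $p$. By \eqref{eq:phi}, the typical series correspond bijectively to the elements of $\B[p]$.
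\end{proof}

From now on, we regard $\B$ as a subgroup of $\Br(A)$.

\subsection{The obstruction map}

The Leray spectral sequence for $\Gm$ gives an exact sequence
\begin{equation}\label{eq:leray}
0\to\mathrm{Pic}(\cS_A)\to\Pic_{\cS_K/K}(A)\to\Br(A).
\end{equation}
Since $J$ is separated, $\CC$ is a subgroup of $J(A)\subset\Pic_{\cS_K/K}(A)$. The map $\ob$ is the restriction of the last arrow to $\CC$.

\begin{lemma}\label{lem:ob}
The map $\ob$ is killed by the $p$-part of $m$ and takes values in $\B$. It is $W$-linear, it commutes with $F$ and $V$, and $\ob([t]c)=t\ob(c)$.
\end{lemma}

\begin{proof}
By restriction and corestriction, $\ob$ is killed by the degree of any closed point of $\cS_K$. The multiplicity of each component of the special fiber is such a degree, as one sees by taking a transversal curve at a general point. So $m\ob=0$. As $\CC$ is a $\Z_{(p)}$-module, the $p$-part of $m$ suffices.

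The sequence \eqref{eq:leray} is functorial in the $K$-algebra $A$. Hence $\ob$ commutes with substitutions, and its values are typical. The norm along the finite free map $T\mapsto T^p$ induces a morphism of Leray spectral sequences. On $\Br(A)$ it is corestriction. On $\CC$ it is $F$: this can be checked over $K[[T]]$, where curves are classes in $H^1(\cS_K,1+T\O[[T]])$ and $F$ is induced by the norm (cf.\ \cite[II, \S4]{AM}). We conclude by Proposition \ref{prop:brauer}. Linearity over $W$ follows from the compatibility with the operators $[a]$, since a power of $p$ kills $\ob$.
\end{proof}

\begin{proposition}\label{prop:exact}
The morphism $q$ induces an exact sequence
\[
0\longrightarrow H\longrightarrow\CC\xrightarrow{\ \ob\ }\B .
\]
\end{proposition}

\begin{proof}
Let $\cS'=\cS\otimes_RR[[T]]$. All its closed points lie on the regular Cartier divisor $\{T=0\}=\cS$, so $\cS'$ is regular. By Grothendieck's existence theorem,
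\[
\ker\big(\mathrm{Pic}(\cS')\to\mathrm{Pic}(\cS)\big)=\varprojlim_nH^1\big(\cS,1+T\O[T]/(T^n)\big).
\]
The typical part of this group is $H$, and $q$ maps it to $\CC$.

Let $L\in H$ have trivial image. By \eqref{eq:leray}, $L$ is trivial on $\cS_A$, so it is given by a divisor supported on $\{t=0\}$. The components of this locus are the base changes of the components of the special fiber of $\cS$. Thus $L$ is pulled back from $\cS$. It is trivial along $\{T=0\}$, hence trivial.

Now let $c\in\CC$. If $c$ comes from $H$, then $\ob(c)=0$ by \eqref{eq:leray}. Conversely, if $\ob(c)=0$, then $c$ is represented by a line bundle on $\cS_A$. By regularity, it extends to a line bundle $L$ on $\cS'$. The restriction $L_0$ of $L$ to $\{T=0\}$ is trivial on $\cS_K$, because $c(0)=0$. So $L\otimes L_0^{-1}$ is trivial along $\{T=0\}$ and still maps to $c$. Its typical projection is an element of $H$ with image $c$.
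\end{proof}

\begin{proposition}\label{prop:finite}
Let $\gamma_1,\dots,\gamma_g\in\CC$ lift a basis of $\Lie J$. Then $\ob$ vanishes on $\CC^{(\nu)}$ for large $\nu$, and its image is
\[
N=N(\ob\gamma_1)+\dots+N(\ob\gamma_g).
\]
This module has finite length, and $V$ is nilpotent on it.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:B}, there is $\nu$ such that $V^it^j\ob(\gamma_s)=0$ whenever $i+j\ge\nu$. By Proposition \ref{prop:exact}, $H$ contains $[t^\nu]\gamma_s$ and all the $V^\nu[at^j]\gamma_s$ with $a\in k$. Moreover, $H$ is stable under the operators $[b]$ with $b\in R$, and it contains $\sum V^ih_i$ for any sequence $h_i\in H$.

A typical curve which vanishes modulo $t^\nu$ has the form $\sum V^i[b_{is}t^\nu]\gamma_s$, so it lies in $H$. The curves $[at^j]\gamma_s$ and $[bt^\nu]\gamma_s$ generate the abelian group $\CC/V\CC$. Hence any $c\in\CC$ is a series $\sum V^ic_i$, where each $c_i$ is a finite sum of such curves. As $V^\nu c_i\in H$, we get $V^\nu c\in H$. This proves that $\CC^{(\nu)}\subset H$.

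We can therefore apply $\ob$ to \eqref{eq:expansion} term by term. This shows that $N$ is spanned by the torsion elements $V^it^j\ob(\gamma_s)$, of which only finitely many are nonzero.
\end{proof}

We now relate $\ob$ to the Tate pairing. Let $k'$ be the perfect closure of $k(x)$. For $z\in J(k'((t)))$, let $\chi(z)\in H^1(k',\Q/\Z)$ be the residue of its obstruction class in $\Br(k'((t)))$. The idea of detecting wild Brauer classes by their values on residue discs is that of \cite{BN}; see \cite{KM} for equal characteristic.

\begin{proposition}\label{prop:reciprocity}
Let $c\in\CC$ and $\ob(c)=\sum b_\alpha e_\alpha$. For every integer $j\ge1$, the class $\chi(c(xt^j))$ is the Artin--Schreier--Witt class of $b_j[x]$. Consequently, $\chi$ determines $\ob$.
\end{proposition}

\begin{proof}
Substitute $T=xt^j$ in \eqref{eq:phi}. The terms with $\alpha<j$ give Witt vectors with components in $tk'[[t]]$, so they contribute nothing. There are finitely many other terms, and we use \eqref{eq:term} for them.

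If $\alpha>j$, we get a symbol $[b[a],t)$ with $a=x^{p^r}t^{-n}$ and $n>0$. As $k'$ is perfect, \eqref{eq:steinberg} gives $n[b'[a],t)=0$ for every $b'$. Taking $b'=b/n$ shows that the symbol vanishes. The term $\alpha=j$ gives $[b_j[x],t)$, whose residue is the class of $b_j[x]$.

This class determines $b_j$, because $ax$ is not of the form $z^p-z$ in $k'$ for any $a\in k^\times$. Finally, $b_{i/p^d}$ is determined by the coefficient of $e_i$ in $\ob(F^dc)$.
\end{proof}

\subsection{From the fibers to the surface}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:ob} and Proposition \ref{prop:finite}, $N_y$ is the Dieudonn\'e module of an infinitesimal group scheme. Proposition \ref{prop:exact} gives the kernel of $\ob_y$. The snake lemma for $V$ then yields an exact sequence
\begin{equation}\label{eq:snake}
0\to N_y[V]\to H^1(\cS_y,\O)\to\Lie J\otimes\widehat\O_{Y,y}\to N_y/VN_y\to0,
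\end{equation}
whose first map is semilinear. The middle map is generically an isomorphism and its target is torsion free, so its kernel is $\cT_y$. This proves (1).

For (2), consider the maps $q_n\colon R^1f_*W_n\O_S\to\CC_{Y,n}$ induced by $q$. Both sides are filtered by the powers of $V$. On each graded piece, $q_n$ induces the map of coherent sheaves $q_1\colon R^1f_*\O_S\to\Lie J$, which is generically an isomorphism. By d\'evissage, the kernel and the cokernel of $q_n$ are supported on a finite set independent of $n$, and they can be computed after completion. At $y$, the direct limit of the completed maps is
\[
H[V^{-1}]/H\longrightarrow\CC_y[V^{-1}]/\CC_y .
\]
By Proposition \ref{prop:finite}, we have $H[V^{-1}]=\CC_y[V^{-1}]$. So this map is surjective with kernel $N_y$, and we obtain an exact sequence of sheaves
\[
0\to\bigoplus_yN_y\to\varinjlim R^1f_*W_n\O_S\to\varinjlim\CC_{Y,n}\to0 .
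\]
It stays exact on global sections, because the first term has finite support. By the Leray spectral sequence and \S\ref{sub:dieudonne}, the global sections of the middle term are $M(\Pic_S)/M(\Pic_Y)$.

Restriction to the completions maps the resulting extension to the sum of the extensions
\[
0\to N_y\to\CC_y[V^{-1}]/\ker(\ob_y)\to\CC_y[V^{-1}]/\CC_y\to0,
\]
and it is the identity on $\bigoplus N_y$. This is the stated description. The assertion on $M(\Pinf)$ follows from \S\ref{sub:dieudonne}, since $M(\Pic_Y)$ is $V$-divisible.

If $H^0(Y,\Lie J)=0$, then $M_J=0$ by d\'evissage, and (3) follows. If $f$ is elliptic and $J$ has bad reduction somewhere, then the minimal discriminant is a nonzero section of $(\Lie J)^{-12}$ which has a zero. So $\Lie J$ has negative degree.

In case (4), the map $\CC_0/V^n\CC_0\to H^0(Y,\CC_{Y,n})$ is bijective by d\'evissage, so $M_J=\CC_0[V^{-1}]/\CC_0$. By (2), the module $M(\Pic_S)/M(\Pic_Y)$ is the amalgamated sum of $\CC_0[V^{-1}]$ and $\bigoplus N_y$ over $\CC_0$. The image of $\CC_0[V^{-1}]$ is $V$-divisible. The quotient by this image is the cokernel of $\CC_0\to\bigoplus N_y$, on which $V$ is nilpotent. This proves (4).
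\end{proof}

\begin{remark}\label{rem:MJ}
The only elliptic fibrations not covered by (3) and (4) have everywhere good Jacobian. Then $J$ becomes a constant curve $E\times Y'$ over a connected Galois \'etale cover $Y'\to Y$, because fine modular curves are affine. The Galois group $\Pi$ acts on $E$, and descent gives $M_J=M(E)^\Pi$.
\end{remark}

\begin{remark}
By \eqref{eq:snake}, the kernel and the cokernel of $H^1(\cS,\O)\to\Lie J$ have the same length. By Lemma \ref{lem:ob}, both vanish if $p\nmid m$. In equal characteristic, this recovers results of \cite{LLR} and \cite{Ray}, respectively.
\end{remark}

\section{Fibrations of genus one}\label{sec:genus_one}

\subsection{The group scheme of a wild fiber}

We say that $\beta\in\B$ is \emph{admissible} if $F\beta\in N(\beta)$. In that case, Lemma \ref{lem:B} shows that $N(\beta)$ has finite length and is stable under $F$, $V$ and $t$. The series $p\beta$ is also admissible, and $N(p\beta)=pN(\beta)$.

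\begin{lemma}\label{lem:leading}
Let $\beta\neq0$ be admissible. Then $u=|\beta|$ is an integer, and the leading term of $\beta$ is $p^{-1}[a]e_u$ for some $a\in k^\times$.
\end{lemma}

\begin{proof}
Every element of $N(\beta)$ has pole order at most $u$. Since $F$ multiplies exponents by $p$, it must kill the leading term of $\beta$. Now apply Lemma \ref{lem:B}(3).
\end{proof}

\begin{proposition}\label{prop:length}
If $\beta$ is admissible, then $N(\beta)/pN(\beta)$ has dimension $|\beta|$.
\end{proposition}

\begin{proof}
Put $N=N(\beta)$, $u=|\beta|$ and $Q=VN\cap\ker F$. As $F$ maps $VN$ onto $pN$ with kernel $Q$, we have
\[
\dim N/pN=\dim N/VN+\dim Q .
\]
The $k[t]$-module $N/VN$ is generated by $\beta$, so its dimension is the least integer $l$ such that $t^l\beta\in VN$. Note that $l\le u$. The subspace $Q\subset\ker F$ is stable under $t$. By Lemma \ref{lem:B}(3), it consists of all the elements of $\ker F$ with pole order at most $c=\dim Q$. We must show that $c=u-l$.

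Every element of $VN$ has pole order at most $u/p$. On the other hand, if $u-j\le u/p$, then $pj\ge u$, and therefore
\[
Ft^j\beta=t^{pj}F\beta=0 .
\]
The element $t^l\beta\in VN$ has pole order $u-l$, so this applies to $j=l$. Hence $t^l\beta\in Q$ and $c\ge u-l$. As $c\le u/p$, it also applies to $j=u-c$. Then $t^{u-c}\beta$ lies in $\ker F$ and has pole order $c$, so it belongs to $Q\subset VN$. Hence $u-c\ge l$.
\end{proof}

The next proof uses Lang's argument as in the theory of Ekedahl--Oort types \cite{Oor}. For $p=2$ and $u=v$, compare the description of the $2$-torsion of hyperelliptic Jacobians by Elkin and Pries \cite{EP}.

\begin{proposition}\label{prop:two_integers}
Let $\beta$ be admissible with $p\beta=0$, and put $u=|\beta|$ and $v=|F\beta|$. Then $N(\beta)\cong M(P(u,v))$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:length}, the space $N=N(\beta)$ has dimension $u$. The elements $t^{u-i}\beta$, for $1\le i\le u$, have pole order $i$, so they form a basis. Put $\pi(i)=v-p(u-i)$, and consider the intervals
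\[
I=\{i\mid\pi(i)>0\},\qquad I'=\{i\mid i\le u/p\}
\]
of $\{1,\dots,u\}$. Let $x\in N$ have pole order $i$. From $Ft^j\beta=t^{pj}F\beta$, we get $|Fx|=\pi(i)$ if $i\in I$, and $Fx=0$ otherwise. Also $|Vx|\le i/p$, with equality if $p\mid i$. Since $VF=0$ on $N$, no element of $\pi(I)$ is divisible by $p$.

Choose a basis $z=(z_i)$ with $|z_i|=i$, such that $z_i\in FN$ for $i\in\pi(I)$, and $Vz_i=0$ for $p\nmid i$. The last condition is automatic on $\pi(I)$. For the other indices, it is achieved by subtracting a combination of the $z_{pi'}$ with $pi'<i$. The $z_i$ with $i\in\pi(I)$ span $FN$. The map $V$ sends the span $L$ of the $z_i$ with $i\in pI'$ bijectively onto the span of the $z_i$ with $i\in I'$.

Let $\Gamma$ be the product of the groups of invertible upper triangular matrices indexed by $\pi(I)$ and by $pI'$. We embed it in $\mathrm{GL}_u$ using the identity on the other indices. For a basis $x=zg$ with $g\in\Gamma$, define a basis $\Theta(x)\in z\Gamma$ by
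\[
\Theta(x)_{\pi(i)}=Fx_i\quad(i\in I),\qquad \Theta(x)_{pi}=(V|_L)^{-1}x_i\quad(i\in I'),
\]
and by $\Theta(x)_i=z_i$ for the remaining indices. Write $\Theta(z)=zg_0$. Then $\Theta(zg)=zg_0\psi(g)$, where $\psi(g)$ is formed by the diagonal blocks of $g$ indexed by $I$ and $I'$, with entries raised to the power $p$.

Since $I$ and $I'$ are intervals, $\psi$ is an endomorphism of the connected group $\Gamma$, and its differential is zero. Hence all the orbits of the action $g\cdot a=g^{-1}a\psi(g)$ are open, and there is only one orbit. So $g_0\psi(g)=g$ for some $g$. The basis $x=zg$ is fixed by $\Theta$, and it satisfies the relations which define $P(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Proposition \ref{prop:finite} gives $N_y=N(\beta_y)$, so $\beta_y$ is admissible. Applying Proposition \ref{prop:length} to each $p^r\beta_y$ gives (1). Statement (2) follows from Lemma \ref{lem:ob} and Proposition \ref{prop:two_integers}. If $f$ is quasi-elliptic, then $J_{\overline K}\cong\mathbb{G}_a$. Thus $\CC_y$ embeds in a Cartier module on which $F=0$. So $F\beta_y=p\beta_y=0$, and (3) follows from (2).
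\end{proof}

\subsection{Constructing wild fibers}

Let $E$ be an elliptic curve over $K$, and let $J$ be the N\'eron model of its dual, which is the Jacobian of every $E$-torsor. We need the following form of Lichtenbaum's description of the Tate pairing \cite{Lic}.

\begin{lemma}\label{lem:tate}
Let $Z$ be an $E$-torsor with class $\xi\in H^1(K,E)$. Let $B$ be a $K$-algebra, and let $z\in J(B)$ correspond to the extension $\mathcal{E}_z$ of $E_B$ by $\Gm$. Up to a fixed sign, the obstruction to representing $z$ by a line bundle on $Z_B$ is the image of $\xi$ under the coboundary map $H^1(B,E)\to H^2(B,\Gm)$ of $\mathcal{E}_z$.
\end{lemma}

\begin{proof}
A lift of $Z_B$ to an $\mathcal{E}_z$-torsor is in particular a $\Gm$-torsor over $Z_B$ with class $z$. This defines a morphism from the $\Gm$-gerbe of lifts to the $\Gm$-gerbe of line bundles with class $z$. Such a morphism is an equivalence.
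\end{proof}

We also use Shafarevich duality, in the form given by Suzuki. The group $J(K)$ is regarded as a proalgebraic group over $k$, with $k'$-points $J(k'((t)))$.

\begin{theorem}[{\cite[Theorem A and \S4]{Suz}}]\label{thm:suzuki}
The cup product induces an isomorphism
\[
H^1(K,E)\cong\Ext^1(J(K),\Q/\Z).
\]
\end{theorem}

By the construction of this map, the fiber over $z\in J(k'((t)))$ of the extension attached to $\xi$ is, up to sign, the residue of $z\cup\xi$. By Lemma \ref{lem:tate}, it is $\pm\chi(z)$.

\begin{proposition}\label{prop:surjective}
Fix $\gamma\in\CC$ lifting a generator of $\Lie J$. For $\xi\in H^1(K,E)$, let $\beta_\xi=\ob(\gamma)$ be the series of the corresponding torsor. Then $\xi\mapsto\beta_\xi$ is a surjective homomorphism $H^1(K,E)\to\B(J)$.
\end{proposition}

\begin{proof}
The map is additive by Lemma \ref{lem:tate}. By Proposition \ref{prop:finite}, we may apply $\ob$ to the structure equation term by term, so $\beta_\xi\in\B(J)$.

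We show that $\beta\in\B(J)$ lies in the image by induction on $u=|\beta|$. Assume that $\beta\ne0$. It is admissible, so its leading term is $p^{-1}[a]e_u$ by Lemma \ref{lem:leading}. Let $J_u\subset J(K)$ be the kernel of reduction modulo $t^u$. The map $x\mapsto\gamma(xt^u)$ identifies $\mathbb{G}_a$ with $J_u/J_{u+1}$, so the Artin--Schreier isogeny $z^p-z=ax$ defines a class in $\Ext^1(J_u,\Q/\Z)$. This class extends to $J(K)$, because $\Ext^2(-,\Q/\Z)$ vanishes on proalgebraic groups \cite[\S\S5 and 10]{Ser}.

By Theorem \ref{thm:suzuki}, there is a torsor $\xi$ for which $\chi(\gamma(xt^j))$ vanishes when $j>u$, and is the class of $p^{-1}[ax]$ when $j=u$. Since $|\beta_\xi|$ is an integer, Proposition \ref{prop:reciprocity} shows that $\beta_\xi$ and $\beta$ have the same leading term. The induction hypothesis applies to $\beta-\beta_\xi$.
\end{proof}

\begin{example}\label{ex:moduli}
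Consider the universal elliptic curve over a fine modular curve of level prime to $p$. By the theorems of Serre--Tate and Lubin--Tate \cite{LT}, its formal group at a supersingular point has the structure equation $F\gamma=[s]\gamma+V\gamma$, for a suitable uniformizer $s$. Pull back by a cover with ramification index $p-1$ over this point, and then by Frobenius. We obtain a non-isotrivial $J$, which thus has bad reduction somewhere, and a point $y$ at which
\[
F\gamma=[t^{p(p-1)}]\gamma+V\gamma .
\]
Let $b\in k$ with $b+b^p\ne0$. Define $c$ and $a$ by $c^{p^2}=b+b^p$ and $a^{p^2}=c$, and put
\[
\beta=p^{-1}[b]e_{p^2}+p^{-2}[c]e_1+p^{-3}[a]e_{1/p^2}.
\]
We compute
\[
F\beta=p^{-1}[c^p]e_p+p^{-2}[a^p]e_{1/p},\qquad V\beta=p^{-1}[b^{1/p}]e_p+p^{-2}[c^{1/p}]e_{1/p},
\]
and $t^{p(p-1)}\beta=p^{-1}[b]e_p$. Hence $\beta\in\B_y(J)$. We have $|\beta|=p^2$, $|p\beta|=1$ and $p^2\beta=0$, so $N(\beta)$ has length $p^2+1$. Moreover,
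\[
F^2\beta=p\beta,\qquad V^2\beta=\theta\cdot p\beta,\qquad\text{where }\ \theta^{p^2}=\frac{1}{1+b^{p-1}} .
\]
The elements $V\beta$ and $p^{-1}e_i$, for $1\le i<p^2$, span a submodule of colength one, which is killed by $p$, $F^2$ and $V^2$. Write an element $x\in N(\beta)$ as $[\lambda]\beta$ modulo this submodule. If $F^2x=px\neq0$, then $\lambda\in\mathbb{F}_{p^2}^\times$, and so $V^2x=\theta\cdot px$. Therefore $\theta$ is an invariant of the Dieudonn\'e module $N(\beta)$. It takes infinitely many values as $b$ varies.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorems \ref{thm:A}(3) and \ref{thm:B}, we have $M(\Pinf)=\bigoplus N(\beta_y)$. Here $\beta_y\in\B_y(J)$ by Proposition \ref{prop:surjective}, and $\beta_y=0$ for almost all $y$.

Conversely, by Proposition \ref{prop:surjective}, any finitely supported family $(\beta_y)$ comes from a finitely supported family of local torsors. Since $J$ has a point of bad reduction, the map
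\[
H^1(k(Y),J)\longrightarrow\bigoplus_yH^1(k(Y)_y,J)
\]
is surjective \cite[Proposition 5.4.3 and Corollary 5.4.6]{CD}. We take for $S$ the minimal regular model of a global torsor with the given local classes. The last assertion follows from Example \ref{ex:moduli}.
\end{proof}

\section{Singular Picard schemes of generalized Igusa surfaces}\label{sec:igusa}

\subsection{The series attached to a Witt vector}

We keep the notation of Theorem \ref{thm:D}. Here $J=E^\vee\times Y$, and the generic fiber of $f$ is the $E$-torsor induced by the generic fiber of $X\to Y$, which is a $G$-torsor.

Let $c\in E^\vee(k[[T]])$ be a typical curve. The restriction of $\mathcal{E}_c$ to $G$ is a class in $\Ext^1_{k[[T]]}(G,\Gm)=H^1(k[[T]],G^\vee)$. By Lemma \ref{lem:tate}, $\ob_y(c)$ is its cup product with the class of the $G$-torsor, up to a fixed sign. The factor $G^{lin}$ does not contribute, since its dual is \'etale and $k[[T]]$ is strictly henselian. For $\xi\in H^1(K,G_r)$, we write $\langle c,\xi\rangle\in\B$ for the resulting obstruction.

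\begin{proposition}\label{prop:universal}
Let $n\geq1$, and let $\xi_r\in H^1(K,G_r)$ be the class of the torsor $(F-V^{h-1})x=[t^{-1}]$. There is a typical curve $\gamma\in E^\vee(k[[T]])$, with nonzero tangent vector, such that for $1\le r\le n$,
\[
\langle\gamma,\xi_r\rangle=\eta_r:=\sum_{s\ge0}p^{-s-1}e_{p^{r-1-hs}} .
\]
\end{proposition}

\begin{proof}
The $p$-divisible group $G_\infty=\varinjlim G_r$ is defined over $\mathbb{F}_p$. Its Verschiebung satisfies $V^h=p$, has $\ker V^r=G_r$, and restricts to the truncation map $G_{r+1}\to G_r$. The dual of $G_\infty$ is a model $\Gamma$ over $\mathbb{F}_p$ of the formal group of $E^\vee$. The class of $c$ in $H^1(k[[T]],G_r^\vee)$ is the fiber over $c$ of the $r$-th power of the Frobenius endomorphism $\mathrm{Fr}$ of $\Gamma$.

Choose a typical curve $\gamma_0$ of $\Gamma$, defined over $\mathbb{F}_p$, with nonzero tangent vector. Then $\mathrm{Fr}\circ\gamma_0=V\gamma_0$. Thus $V^h\gamma_0=p\gamma_0$, that is, $F\gamma_0=V^{h-1}\gamma_0$. The series $\rho_r=\langle\gamma_0,\xi_r\rangle$ have the following properties.
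\begin{enumerate}
\item $F\rho_r=V^{h-1}\rho_r$, by Lemma \ref{lem:ob}.
\item The coefficients of $\rho_r$ are fixed by $\sigma$, because $\gamma_0$ and $\xi_r$ are defined over $\mathbb{F}_p$.
\item The exponents of $\rho_r$ lie in $p^{\Z}$. Indeed, for a prime $\ell\ne p$, we have $\sum_{\zeta^\ell=1}[\zeta t^{-1}]=0$ in $W_r(K)$. The substitution $t^{-1}\mapsto\zeta t^{-1}$ multiplies $e_\alpha$ by $[\zeta]^\alpha$, so no numerator is divisible by $\ell$.
\item $V\rho_{r+1}=\rho_r$ and $V\rho_1=0$, because $\mathrm{Fr}$ is dual to the Verschiebung of $G_\infty$.
\item $\rho_1\neq0$. Indeed, $\xi_1$ comes from the action of $G_1$ on $\mathbb{P}^1$ by translations, which fixes the point at infinity. The corresponding fiber is wild by \cite[Theorem A(2)]{FMM}, and we apply Theorems \ref{thm:A}(1) and \ref{thm:B}.
\end{enumerate}
A direct computation shows that the $\eta_r$ have the same five properties.

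By Lemma \ref{lem:leading}, a nonzero series satisfying (1)--(3) has the same leading term as $a\eta_r$, for some $r\geq1$ and $0<a<p$. By induction on the pole order, we get
\[
\rho_n=\sum_{r\le r_0}a_r\eta_r,\qquad 0\le a_r<p,\quad a_{r_0}\ne0 .
\]
By (4) and (5), the least power of $V$ which kills the left side is $V^n$, and for the right side it is $V^{r_0}$. So $r_0=n$, and $\rho_n=\varepsilon\eta_n$, where $\varepsilon=\sum a_rV^{n-r}$ is a unit of $\Z_p[[V]]$. Applying powers of $V$ gives $\rho_r=\varepsilon\eta_r$ for all $r\le n$. We take $\gamma=\varepsilon^{-1}\gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
If $n=0$, all the obstructions vanish and there is nothing more to prove. Otherwise, the expansion of $w$ is obtained one Witt component at a time, using $[c^pt^{-pi}]\equiv V^{h-1}[ct^{-i}]$. Vectors in $W_n(R)$ induce trivial $E$-torsors, since $H^1(R,E)=0$.

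The vector $V^{n-r}[ct^{-i}]$ defines the image in $H^1(K,G_n)$ of the pullback of $\xi_r$ by $t^{-1}\mapsto ct^{-i}$. For $c\neq0$ and $p\nmid i$, formula \eqref{eq:phi} shows that this substitution acts on $\B$ by
\[
be_\alpha\longmapsto i\,[c]^\alpha\,b\,e_{i\alpha}.
\]
Let $\gamma$ be as in Proposition \ref{prop:universal}. By additivity and functoriality of the cup product, $\ob_y(\gamma)$ is the series $\beta_y$ of the statement, for every $y$. The Cartier module of $E^\vee$ is $W[[V]]\gamma$, so we conclude by Theorems \ref{thm:A}(4) and \ref{thm:B}.
\end{proof}

\subsection{Groups of order $p$}

For $n=1$, let $m_y$ be the largest $i$ such that $c_{1i}\neq0$ at $y$, and let $m_y=0$ if there is none. For an Artin--Schreier cover, this is the ramification jump.

\begin{corollary}\label{cor:order_p}
Assume that the unipotent factor of $G$ has order $p$. If all the $m_y$ vanish, then $\Pic_S$ is smooth. Otherwise, the following hold:
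\begin{enumerate}
\item If $E$ is ordinary, then $\Pinf\times\muu_p\cong\prod_yP(m_y,m_y)$.
\item If $E$ is supersingular, then $\Pinf\times\aalpha_p\cong\prod_yP(m_y,0)$.
\end{enumerate}
By the Krull--Schmidt theorem, the integers $m_y$ determine $\Pinf$ in both cases.
\end{corollary}

\begin{proof}
We have $|\beta_y|=m_y$ and $V\beta_y=p\beta_y=0$. Moreover, $F\beta_y=\beta_y$ in case (1), and $F\beta_y=0$ in case (2). So Theorem \ref{thm:B}(2) identifies the $P_y$. It remains to see that the line spanned by $\beta=(\beta_y)$ is a direct summand of $N=\bigoplus N_y$ when $\beta\ne0$.

In case (1), this line is a copy of $M(\muu_p)$. It lies in the part of $N$ on which $F$ is bijective, which is a semisimple direct summand since $pN=0$. In case (2), we have $FN=0$, $V\beta=0$, and $\beta\notin VN$ by comparing pole orders. So $\beta$ spans a Jordan block of size one for $V$.
\end{proof}

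\begin{example}
The curve $X_p$ of Hilario and Schr\"oer has the affine equation $x^p=z^{p-1}$, with $\aalpha_p$ translating $x$; see \cite[\S4.2]{FMM}. There is a single pole, of order $p-1$. Hence, for $S=E\times^{\aalpha_p}X_p$,
\[
\Pinf\cong\aalpha_p^{\,p-2}.
\]
The dimension $p-2$ of its Lie algebra was found in \emph{loc.\ cit.}
\end{example}

\begin{example}
For $p=3$, we have $P(2,2)=\muu_3\times\aalpha_3$. For $p=2$, we have $P(3,0)=\aalpha_2\times\aalpha_4$, and $P(3,3)$ is the product of $\muu_2$ with the $2$-torsion of a supersingular elliptic curve. Removing the first factor in each case gives three of the groups found for (quasi)-bielliptic surfaces in \cite[\S5]{FMM}. The other two, $\muu_2$ and $\aalpha_2$, arise from two points with $m_y=1$.
\end{example}

\begin{thebibliography}{FMM26}

\bibitem[AM77]{AM} M.~Artin and B.~Mazur, \emph{Formal groups arising from algebraic varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 87--131.

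\bibitem[BT14]{BT} A.~Bertapelle and J.~Tong, \emph{On torsors under elliptic curves and Serre's pro-algebraic structures}, Math. Z. \textbf{277} (2014), 91--147.

\bibitem[BM77]{BM} E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces in char.~$p$, II}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 23--42.

\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BN23]{BN} M.~Bright and R.~Newton, \emph{Evaluating the wild Brauer group}, Invent. Math. \textbf{234} (2023), 819--891.

\bibitem[CD89]{CD} F.~Cossec and I.~Dolgachev, \emph{Enriques surfaces I}, Progr. Math. 76, Birkh\"auser, 1989.

\bibitem[DG70]{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques}, Masson and North-Holland, 1970.

\bibitem[EP13]{EP} A.~Elkin and R.~Pries, \emph{Ekedahl--Oort strata of hyperelliptic curves in characteristic $2$}, Algebra Number Theory \textbf{7} (2013), 507--532.

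\bibitem[FMM26]{FMM} P.~Fong, M.~Maccan and L.~Modin, \emph{Generalizations of Igusa surfaces}, arXiv:2611.12201.

\bibitem[Igu55]{Igu} J.~Igusa, \emph{On some problems in abstract algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. \textbf{41} (1955), 964--967.

\bibitem[Ill79]{Ill} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem[Kat82]{Kat} K.~Kato, \emph{Galois cohomology of complete discrete valuation fields}, in: Algebraic $K$-theory, Part II, Lecture Notes in Math. 967, Springer, 1982, 215--238.

\bibitem[KU85]{KU} T.~Katsura and K.~Ueno, \emph{On elliptic surfaces in characteristic $p$}, Math. Ann. \textbf{272} (1985), 291--330.

\bibitem[KM26]{KM} A.~Krishna and S.~Majumder, \emph{The evaluation and Kato filtrations on the Brauer group in finite characteristic}, arXiv:2601.15461.

\bibitem[Lic69]{Lic} S.~Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. \textbf{7} (1969), 120--136.

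\bibitem[Lie09]{Lie} C.~Liedtke, \emph{A note on non-reduced Picard schemes}, J. Pure Appl. Algebra \textbf{213} (2009), 737--741.

\bibitem[LLR04]{LLR} Q.~Liu, D.~Lorenzini and M.~Raynaud, \emph{N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. \textbf{157} (2004), 455--518.

\bibitem[LT66]{LT} J.~Lubin and J.~Tate, \emph{Formal moduli for one-parameter formal Lie groups}, Bull. Soc. Math. France \textbf{94} (1966), 49--59.

\bibitem[Oda69]{Oda} T.~Oda, \emph{The first de Rham cohomology group and Dieudonn\'e modules}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 63--135.

\bibitem[Oor01]{Oor} F.~Oort, \emph{A stratification of a moduli space of abelian varieties}, in: Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001, 345--416.

\bibitem[Ray70]{Ray} M.~Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES \textbf{38} (1970), 27--76.

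\bibitem[Ser60]{Ser} J.-P.~Serre, \emph{Groupes proalg\'ebriques}, Publ. Math. IH\'ES \textbf{7} (1960), 5--67.

\bibitem[Suz20]{Suz} T.~Suzuki, \emph{Grothendieck's pairing on N\'eron component groups: Galois descent from the semistable case}, Kyoto J. Math. \textbf{60} (2020), 593--716.

\bibitem[Zim19]{Zim} L.~Zimmermann, \emph{The torsion in the cohomology of wild elliptic fibers}, arXiv:1909.10891.

\bibitem[Zin84]{Zin} T.~Zink, \emph{Cartiertheorie kommutativer formaler Gruppen}, Teubner-Texte zur Mathematik 68, Teubner, 1984.

\end{thebibliography}

\end{document}
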